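\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\rmd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A canonical distance for non-local forms]{A canonical distance for non-local Dirichlet forms and exact Combes--Thomas and Davies--Gaffney formulas}
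\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to every regular Dirichlet form a distance between sets, depending on an energy parameter, and prove that it is the best distance for resolvent estimates. The supremum of the normalized resolvent correlation of two sets over all non-negative Schr\"odinger operators is exactly $1/\cosh$ of their distance. We also obtain an exact Agmon formula for each single operator. We then determine the optimal Davies--Gaffney bound for time-dependent potentials. Its exponent is given by a non-local Hamilton--Jacobi inequality, and for local forms it equals $d^2/4t$ at every time $t$. Nothing is assumed about jump size, volume growth or completeness. The examples include manifolds, graphs, fractals and $\alpha$-stable processes.
\end{abstract}

\maketitle

\section{Introduction}

Off-diagonal estimates are one of the main ways in which geometry enters spectral theory. The bounds of Agmon and Combes--Thomas for resolvents \cite{Ag,CT} and the Davies--Gaffney bound for semigroups \cite{Da92} involve nothing but a distance, and they hold for all non-negative Schr\"odinger operators at once. For strongly local Dirichlet forms it is clear which distance to use. There is a largest intrinsic metric \cite{St}, and the corresponding distance between sets can be read off from the semigroup at short times \cite{HR,AH}. Frank, Lenz and Wingert \cite{FLW} extended intrinsic metrics to all regular Dirichlet forms and found that a largest one need not exist. In fact, no infinite connected locally finite graph has one \cite{LSS}, and the Gaussian short time asymptotics fail on graphs as well \cite{KLMST}. So one has to choose a metric, and this raises the problem of which choice is optimal; see \cite{Ro} for a discussion in the case of heat kernels on graphs.

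Our aim is to solve this problem for estimates which are uniform in the potential. We compute the best such estimates exactly, for every regular Dirichlet form and every pair of sets. The paper is organized as follows.

Section \ref{s:prelim} contains the background. In Section \ref{s:twisted} we study the energy $\Lambda_f$ which is lost when the form is conjugated with $e^f$. In Section \ref{s:distance} we use it to define distances $d_\lambda(A,B)$, $\lambda>0$. The pointwise gradient bound in the definition of an intrinsic metric is replaced here by a bound on the norm of $\Lambda_f$ as an operator in $L^2$.

In Section \ref{s:agmon} we show that the method of exponential weights loses nothing. For each strictly positive Schr\"odinger operator $H$ it gives the precise value of the resolvent correlation $\kappa_H(A,B)$ of two sets (Theorem \ref{t:agmon}). From this we deduce our first main result, Theorem \ref{t:CT} in Section \ref{s:CT}:
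\[ \sup_{H\ge0}\kappa_{H+\lambda}(A,B)=\frac1{\cosh d_\lambda(A,B)} . \]
Thus $d_\lambda$ can be recovered from resolvents, and no larger distance satisfies this Combes--Thomas bound. The same distance determines the best bound on $\|\One_A(H+\lambda)^{-1}\One_B\|$ up to a numerical factor (Theorem \ref{t:norm}).

Semigroups are treated in Section \ref{s:DG}. Our second main result, Theorem \ref{t:DG}, is
\[ \sup\big\|\One_B\,e^{-t_nH_n}\cdots e^{-t_1H_1}\One_A\big\|=e^{-I_t(A,B)} . \]
The supremum is over all Schr\"odinger operators $H_j\geq0$ and times with $\sum t_j=t$, and $I_t$ is defined by the Hamilton--Jacobi inequality $\partial_sf+\Lambda_f\le0$. For time-independent potentials we obtain sharpness only up to constants in the exponent (Corollary \ref{c:static}). In Section \ref{s:local} we show that $I_t=d^2/4t$ for local forms. This is a Varadhan type formula in which no limit $t\to0$ is taken.

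Examples are given in Section \ref{s:ex}. For $\alpha$-stable processes in $\RR^n$ the distance $d_\lambda$ produces the decay $|x-y|^{-n-\alpha}$, which for $\alpha<n$ no weight with a pointwise gradient bound can do.

\smallskip

The upper bounds in these theorems are instances of the classical method. Its non-local versions go back to \cite{CKS,Da93}. For graphs with an intrinsic metric see \cite{BHY,KP}; the bound of \cite{BHY} is sharp on $\mathbb Z$. To our knowledge, the converse inequalities are new even for manifolds. Their proofs use several known ideas. Weights are built from quotients of two supersolutions, as in the theory of Hardy inequalities \cite{DFP}, or from a forward and a backward solution, as in the Schr\"odinger problem \cite{Le}. The potential is then removed by the Donsker--Varadhan formula \cite{DV} and a minimax argument \cite{Fan}. For Markov chains, $\Lambda_f(\sqrt\rho)$ is, up to normalization, the dual dissipation potential of \cite{MPR}.

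\section{Preliminaries on forms and Schr\"odinger operators}\label{s:prelim}

In this section we fix the setting and collect some tools. All unproved facts about Dirichlet forms can be found in \cite{FOT}.

\subsection*{Dirichlet forms}

Let $X$ be a locally compact separable metric space and $m$ a Radon measure of full support. Let $\calE$ be a regular Dirichlet form on the real space $L^2(X,m)$, with domain $\calD$ and generator $L\ge0$. We write $\calE(u)=\calE(u,u)$, $\calE_1(u)=\calE(u)+\|u\|^2$ and $\nabla u=u(x)-u(y)$. The Beurling--Deny formula reads
\[ \calE(u)=\int_X\rmd\mu^{(c)}(u)+\int_{x\neq y}(\nabla u)^2\rmd J+\int_Xu^2\rmd k . \]
Here $J$ is symmetric, $\mu^{(c)}$ is strongly local and obeys the Leibniz and chain rules, and quasi-continuous versions are used. The form is \emph{local} if $J=0$.

Let $\calC=\calD\cap C_c(X)$ and let $\calC_+$ be the set of its non-negative elements. Let $\calF=\calD_{loc}\cap L^\infty$ be the algebra of bounded functions which agree on each relatively compact open set with an element of $\calD$. Then $\calF\cdot\calC\subset\calD$.

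By regularity we can fix a countable set $\calU\subset\calC_+$ with two properties. Each element of $\calC_+$ is a uniform limit of elements of $\calU$ supported in a common compact set. For each compact set, some element of $\calU$ equals $1$ on it.

\subsection*{Approximating forms}

For $\tau>0$ there is a symmetric measure $\sigma_\tau\ge0$ on $X\times X$, with marginals at most $m$, such that $(e^{-\tau L}u,v)=\int u(x)v(y)\rmd\sigma_\tau$. Put
\[ \calE^\tau(u,v)=\frac1\tau\Big(\int uv\rmd m-\int u(x)v(y)\rmd\sigma_\tau\Big). \]
A function $u\in L^2$ lies in $\calD$ if and only if $\calE^\tau(u)$ stays bounded as $\tau\to0$, and $\calE^\tau\to\calE$ on $\calD\times\calD$. We have
\begin{equation}\label{e:approx}
 \calE^\tau(u)=\frac1{2\tau}\int(\nabla u)^2\rmd\sigma_\tau+\frac1\tau\int u^2(1-e^{-\tau L}1)\rmd m .
\end{equation}
Hence, if $\Phi:\RR^n\to\RR$ is $1$-Lipschitz with $\Phi(0)=0$ and $u_i\in\calD$, then
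\begin{equation}\label{e:lip}
 \Phi(u_1,\dots,u_n)\in\calD,\qquad\calE(\Phi(u_1,\dots,u_n))\le\sum\calE(u_i).
\end{equation}
In particular, for $c_i\geq0$,
\begin{equation}\label{e:sub}
 \calE\Big(\big(\textstyle\sum c_iu_i^2\big)^{1/2}\Big)\le\sum c_i\calE(u_i).
\end{equation}

\subsection*{Schr\"odinger operators}

A \emph{Schr\"odinger operator} is an operator $H=L+V$ with $V\in L^\infty$. Its form is denoted by $h$, and $h^\tau=\calE^\tau+V$. As for $\calE$, we have $h(u^+,u^-)\le0$ and $h(|u|)\le h(u)$, and $e^{-tH}$ preserves positivity. We let $\calH$ be the set of Schr\"odinger operators with $H\ge0$. Their potentials may change sign, and every non-negative function in $\calD$ is nearly a ground state of one of them. This is a form of the Donsker--Varadhan formula.

\begin{lemma}\label{l:DV}
For $0\le u\in\calD$ and $\varepsilon>0$ there is $H\in\calH$ with $h(u)<\varepsilon$.
\end{lemma}
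\begin{proof}
For $\rho\in L^1$ put $\Psi(\rho)=\calE(\sqrt\rho)$ if $\rho\ge0$ and $\sqrt\rho\in\calD$, and $\Psi(\rho)=\infty$ otherwise. By \eqref{e:sub}, $\Psi$ is sublinear. It is lower semicontinuous, since $\calE$ is closed and $\|\sqrt\rho-\sqrt{\rho'}\|^2\le\|\rho-\rho'\|_1$. So $\Psi$ is the supremum of the continuous linear functionals below it. Choose such a functional $\rho\mapsto-\int V\rho\rmd m$ whose value at $u^2$ exceeds $\calE(u)-\varepsilon$. Then $h(u)<\varepsilon$, and $h(v)\ge h(|v|)\ge0$ for all $v\in\calD$.
\end{proof}

\subsection*{A minimax lemma}

We use the following version of the theorem of \cite{Fan}.

\begin{lemma}\label{l:fan}
Let $\Phi_1,\Phi_2,\dots$ be real valued convex functions on a non-empty convex set $S$. Assume that $\inf_S\sum c_i\Phi_i\le0$ for all finite sums with $c_i\ge0$. Then there are $x_n\in S$ with $\limsup_n\Phi_i(x_n)\le0$ for every $i$.
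\end{lemma}
\begin{proof}
Consider the set of $\xi\in\RR^n$ such that some $x\in S$ satisfies $\Phi_i(x)\le\xi_i$ for all $i\le n$. It is convex and closed under increasing the coordinates. If it did not contain $(1/n,\dots,1/n)$, separation would give $c\ge0$, $c\neq0$, with $\sum c_i\Phi_i\ge\sum c_i/n>0$ on $S$.
\end{proof}

\section{The twisted energy}\label{s:twisted}

In this section we introduce the substitute for $\int u^2|\nabla f|^2$ on which the paper rests. It is convex in $f$ and concave in $u^2$, which makes a minimax argument possible.

\begin{definition}
For $f\in\calF$ and $u\in\calC$ the \emph{twisted energy} is
\[ \Lambda_f(u)=\int_Xu^2\rmd\mu^{(c)}(f)+2\int_{x\ne y}u(x)u(y)\,(\cosh\nabla f-1)\rmd J . \]
For a quadratic form $q$ we write $\Lambda_f\le q$ if $\Lambda_f(u)\le q(u)$ for all $u\in\calC_+$. A number or bounded function $W$ stands for the form $\int Wu^2\rmd m$.
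\end{definition}

Note that $\Lambda_f(u)$ depends only on the values of $f$ near $\supp u$. It is the integral of $u(x)u(y)$ against a positive measure which is finite on compact sets. Therefore $\Lambda_f(u)\le\Lambda_f(|u|)$, and an inequality $\Lambda_f\le W$ need only be checked on $\calU$.

\begin{lemma}\label{l:basic}
Let $f\in\calF$ and $u\in\calC$.
\begin{itemize}
\item[(a)] We have $\calE(e^fu,e^{-f}u)=\calE(u)-\Lambda_f(u)$, and
\begin{equation}\label{e:limit}
 \Lambda_f(u)=\lim_{\tau\to0}\frac1\tau\int u(x)u(y)(\cosh\nabla f-1)\rmd\sigma_\tau .
\end{equation}
\item[(b)] If $u\ge0$, then $\Lambda_f(u)$ is convex in $f$ and does not increase when $f$ is composed with a $1$-Lipschitz function. Moreover, $\Lambda_{\theta f}(u)\le\theta^2\Lambda_f(u)$ for $0\le\theta\le1$.
\item[(c)] If $u=(\sum c_iu_i^2)^{1/2}$ with $u_i\in\calC_+$ and $c_i\ge0$, then $\sum c_i\Lambda_f(u_i)\le\Lambda_f(u)$.
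\item[(d)] For $g\in\{f,e^f,e^{-f}\}$ we have $\calE_1(gu)\le C(\calE_1(u)+\Lambda_f(|u|))$, where $C$ depends only on a bound for $\|f\|_\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We may assume $f\in\calD\cap L^\infty$. The Leibniz and chain rules give $\mu^{(c)}(e^fu,e^{-f}u)=\mu^{(c)}(u)-u^2\mu^{(c)}(f)$. For the jump part we use
\[ \nabla(e^fu)\,\nabla(e^{-f}u)=(\nabla u)^2-2u(x)u(y)(\cosh\nabla f-1). \]
This proves the first formula. Hence $\Lambda_f(u)$ is the limit of $\calE^\tau(u)-\calE^\tau(e^fu,e^{-f}u)$, which is \eqref{e:limit} by the symmetry of $\sigma_\tau$.

(b) and (c) follow from \eqref{e:limit}, the latter because $\sum c_iu_i(x)u_i(y)\le u(x)u(y)$.

(d) Taking the factor $u$ at the point where $|u|$ is smaller, we find
\[ (\nabla(gu))^2\le2\|g\|_\infty^2(\nabla u)^2+2|u(x)u(y)|(\nabla g)^2 . \]
As $(\nabla g)^2\le C(\cosh\nabla f-1)$, the claim follows from \eqref{e:approx} and \eqref{e:limit}.
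\end{proof}

\begin{corollary}\label{c:mult}
Let $q$ be a bounded function or the form of a Schr\"odinger operator, and assume $\Lambda_f\le q$. Then multiplication by $e^{\pm f}$ is bounded on $\calD$, and every Schr\"odinger form $h$ satisfies
\[ h(e^fu,e^{-f}u)\ge h(u)-q(u),\qquad u\in\calD . \]
\end{corollary}
\begin{proof}
For $u\in\calC$ we have $\Lambda_f(u)\le\Lambda_f(|u|)\le q(|u|)\le q(u)\le C\calE_1(u)$. Now use (a), (d) and the density of $\calC$.
\end{proof}

We also need a semicontinuity property, which is proved in the appendix.

\begin{proposition}\label{p:lsc}
Let $f_n\in\calF$ converge weak$^*$ in $L^\infty$ to $f$, and let $\sup_n\Lambda_{f_n}(u)<\infty$ for each $u\in\calU$. Then $f\in\calF$ and $\Lambda_f(u)\le\limsup_n\Lambda_{f_n}(u)$ for all $u\in\calC_+$.
\end{proposition}

\section{The canonical distance}\label{s:distance}

Here we define the distance and compare it with intrinsic metrics. From now on $A$ and $B$ are disjoint Borel sets of positive measure. Statements such as ``$f=0$ on $A$'' are meant $m$-almost everywhere.

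\begin{definition}
For a non-negative quadratic form $q$ on $\calC$ let
\[ d_q(A,B)=\sup\Big\{\essinf_Bf-\esssup_Af\ :\ f\in\calF,\ \Lambda_f\le q\Big\}\in[0,\infty]. \]
For a number $\lambda>0$ we call $d_\lambda$ the \emph{canonical distance at energy $\lambda$}. For the form $h$ of $H\in\calH$ we call $d_h$ the \emph{Agmon distance} of $H$.
\end{definition}

These quantities are symmetric in $A$ and $B$, and $d_\lambda$ is non-decreasing and concave in $\lambda$. On a graph, $d_\lambda(\{x\},\{y\})$ is a pseudo-metric on the vertices. For $r>0$ put
\[ S_r=\{f\in\calF:\ 0\le f\le r,\ f=0\text{ on }A,\ f=r\text{ on }B\}. \]
If $r<d_q(A,B)$, truncation gives an $f\in S_r$ with $\Lambda_f\le q$.

Let $\varrho$ be an intrinsic metric in the sense of \cite{FLW}. By its definition the functions $g=\varrho(\cdot,A)\wedge T$, $T>0$, lie in $\calF$ and satisfy
\begin{equation}\label{e:FLW}
 \int u^2\rmd\mu^{(c)}(g)+\int u(x)^2(\nabla g)^2\rmd J\le\|u\|^2,\qquad u\in\calC .
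\end{equation}
The jump size of $\varrho$ is its essential supremum with respect to $J$, and it may be infinite.

\begin{proposition}\label{p:FLW}
Assume $0<\varrho(A,B)<\infty$, and let $\ell$ be the minimum of $\varrho(A,B)$ and the jump size. Then
\[ d_\lambda(A,B)\ge a\,\varrho(A,B),\qquad a=\frac2\ell\arsinh\frac{\ell\sqrt\lambda}2 , \]
where $a=\sqrt\lambda$ if $\ell=0$.
\end{proposition}
\begin{proof}
Take $T=\varrho(A,B)$. We have $a^2\le\lambda$, and $2(\cosh a\xi-1)\le\lambda\xi^2$ for $|\xi|\le\ell$. Since $2u(x)u(y)\le u(x)^2+u(y)^2$, \eqref{e:FLW} gives $\Lambda_{ag}\le\lambda$.
\end{proof}

\section{An exact Agmon formula}\label{s:agmon}

In this section we fix a Schr\"odinger operator $H$ with $\inf\sigma(H)>0$ and put $G=H^{-1}$. Then $h$ is an inner product on $\calD$ which is equivalent to $\calE_1$. The \emph{resolvent correlation} of $A$ and $B$ is
\[ \kappa_H(A,B)=\sup\big\{(\phi,G\psi):\ \phi\in L^2(A),\ \psi\in L^2(B),\ (\phi,G\phi)=(\psi,G\psi)=1\big\}. \]
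It lies in $[0,1]$. For two vertices of a graph it is $G(x,y)/\sqrt{G(x,x)G(y,y)}$.

\begin{theorem}\label{t:agmon}
We have $\kappa_H(A,B)=1/\cosh d_h(A,B)$.
\end{theorem}

Let $\pi_A$ be the $h$-orthogonal projection onto the closure of $GL^2(A)$ in $\calD$. As $h(G\phi,v)=(\phi,v)$, its kernel is $\{v:v=0\text{ on }A\}$. Thus $\pi_Av=v$ on $A$, and $\kappa_H(A,B)=\|\pi_A\pi_B\|$. We call $p\in\calD$ a \emph{supersolution} if $h(p,v)\ge0$ for all $0\le v\in\calD$. Supersolutions form a closed convex cone. The next lemma is standard for $V\geq0$, and we include the proof as $V$ may change sign.

\begin{lemma}\label{l:super}
Supersolutions are non-negative. If $p$ and $q$ are supersolutions, then so are $p\wedge q$ and $\pi_Ap$. There is a supersolution $p_0$ which has a positive lower bound on every compact set.
\end{lemma}
\begin{proof}
For $g\in\calD$ and a Borel set $M$ let $R=R(g,M)$ minimize $h$ on the closed convex set $K=\{v\in\calD:v\ge g\text{ on }M\}$. Then $h(R,v-R)\ge0$ for $v\in K$. So $R$ is a supersolution and is orthogonal to all functions vanishing on $M$.

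Moreover, $R\le p$ for every supersolution $p\in K$. Indeed, let $z=(R-p)^+$. Since $R-z\in K$, we have $h(R,z)\le0$, and hence $h(z)\le h(R-p,z)\le0$.

Taking $M=\emptyset$ gives $p\ge0$. It also follows that $p\wedge q=R(p\wedge q,X)$ and $\pi_Ap=R(p,A)$. Finally, let $p_0=\sum_{u\in\calU}\varepsilon_uR(u,X)$ with sufficiently small $\varepsilon_u>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:agmon}]
Write $\kappa=\kappa_H(A,B)$.

``$\le$'': Let $f\in S_r$ satisfy $\Lambda_f\le h$. For $g\in L^2$ apply Corollary \ref{c:mult} to $u=e^fGe^{-f}g$. This gives
\[ (e^fg,Ge^{-f}g)=h(e^fu,e^{-f}u)\ge0 . \]
For $g=\phi-\psi$, with $\phi$ and $\psi$ as in the definition of $\kappa$, the left side equals $2-2\cosh r\,(\phi,G\psi)$. Hence $\kappa\le1/\cosh r$.

``$\ge$'': Let $r>0$ and $c=\cosh r$ satisfy $c\kappa<1$. We construct $f\in S_r$ with $\Lambda_f\le h$.

The map $T(p,q)=(c\pi_Aq,c\pi_Bp)$ on $\calD\oplus\calD$ satisfies $\|T^n\|\le c^n\kappa^{n-1}$. By Lemma \ref{l:super}, $(p_1,q_1)=\sum_{n\ge0}T^n(p_0,p_0)$ is a pair of supersolutions with
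\[ p_1=p_0+c\pi_Aq_1,\qquad q_1=p_0+c\pi_Bp_1 . \]
So $p_1\ge cq_1$ on $A$ and $q_1\ge cp_1$ on $B$. The supersolutions $p=p_1\wedge cq_1$ and $q=q_1\wedge cp_1$ are at least $p_0$. Their quotient $q/p$ lies in $[1/c,c]$, equals $1/c$ on $A$ and equals $c$ on $B$.

The function $\xi\mapsto\cosh\xi/\cosh(r-\xi)$ maps $[0,r]$ onto $[1/c,c]$ and has positive derivative. We can therefore define $f$ and $w>0$, and then $\alpha,\beta\ge0$, by
\[ p=w\cosh(r-f),\quad q=w\cosh f,\qquad
 \alpha=\frac{\sinh f}{w\sinh r},\quad\beta=\frac{\sinh(r-f)}{w\sinh r}. \]
As functions of $(p,q)$, the quantities $f,\alpha,\beta$ are smooth and homogeneous of degrees $0,-1,-1$. Thus they are bounded and Lipschitz on each of the convex sets $\{p,q\ge\delta,\ 1/c\le q/p\le c\}$, $\delta>0$. By \eqref{e:lip} and the local lower bound on $p_0$, we get $f\in S_r$ and $u^2\alpha,u^2\beta\in\calD$ for $u\in\calC_+$.

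The addition formulas give
\[ \alpha(x)p(y)+\beta(x)q(y)=\frac{w(y)}{w(x)}\cosh\nabla f , \]
and in particular $\alpha p+\beta q=1$. Consequently,
\begin{align*}
 h^\tau(p,u^2\alpha)+h^\tau(q,u^2\beta)
 &=\int\Big(V+\frac1\tau\Big)u^2\rmd m-\frac1\tau\int u(x)^2\frac{w(y)}{w(x)}\cosh\nabla f\rmd\sigma_\tau\\
 &\le h^\tau(u)-\frac1\tau\int u(x)u(y)(\cosh\nabla f-1)\rmd\sigma_\tau .
\end{align*}
In the second step we symmetrized in $x$ and $y$ and used the inequality between the arithmetic and geometric means. As $\tau\to0$, the left side has a non-negative limit, because $p$ and $q$ are supersolutions. By \eqref{e:limit} the right side tends to $h(u)-\Lambda_f(u)$.
\end{proof}

\section{An exact Combes--Thomas formula}\label{s:CT}

The weight constructed in the last section depends on the potential. We now show that a single weight accounts for all the decay which the operators in $\calH$ have in common.

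\begin{theorem}\label{t:CT}
For every regular Dirichlet form and every $\lambda>0$,
\[ \sup_{H\in\calH}\kappa_{H+\lambda}(A,B)=\frac1{\cosh d_\lambda(A,B)} . \]
\end{theorem}
\begin{proof}
By Theorem \ref{t:agmon} we have to show $\inf_{H\in\calH}d_{h+\lambda}(A,B)=d_\lambda(A,B)$. The inequality ``$\ge$'' holds as $h\geq0$.

Let $r>0$ be smaller than the infimum. On $S_r$ consider the convex functions $\Phi_u(f)=\Lambda_f(u)-\lambda\|u\|^2$, $u\in\calU$. Given finitely many $u_i\in\calU$ and $c_i\ge0$, put $u=(\sum c_iu_i^2)^{1/2}$. For $\varepsilon>0$ choose $H\in\calH$ with $h(u)<\varepsilon$ by Lemma \ref{l:DV}, and then $f\in S_r$ with $\Lambda_f\le h+\lambda$. By Lemma \ref{l:basic}(c),
\[ \sum c_i\Phi_{u_i}(f)\le\Lambda_f(u)-\lambda\|u\|^2\le h(u)<\varepsilon . \]
So Lemma \ref{l:fan} yields $f_n\in S_r$ with $\limsup_n\Lambda_{f_n}(u)\le\lambda\|u\|^2$ for all $u\in\calU$. A subsequence converges weak$^*$. By Proposition \ref{p:lsc} its limit $f$ lies in $S_r$ and satisfies $\Lambda_f\le\lambda$. Hence $d_\lambda(A,B)\ge r$.
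\end{proof}

\begin{remark}
The upper bound uses only that $e^{\pm f}$ preserve the form domain and that $h(e^fu,e^{-f}u)\ge h(u)-\lambda\|u\|^2$. Both facts persist when a measure is added to the form. So the supremum is unchanged if we admit all measure perturbations $h=\calE+\nu^+-\nu^-\geq0$ considered in \cite{FLW}.
\end{remark}

The Combes--Thomas estimate is usually stated for operator norms. The canonical distance is optimal for these as well.

\begin{theorem}\label{t:norm}
For every $\lambda>0$,
\[ \tfrac1{14}\,e^{-d_\lambda(A,B)}\le\sup_{H\in\calH}\lambda\,\|\One_A(H+\lambda)^{-1}\One_B\|\le2e^{-d_\lambda(A,B)} . \]
\end{theorem}
\begin{proof}
The upper bound follows from Theorem \ref{t:CT} and $\|(H+\lambda)^{-1}\|\le1/\lambda$.

For the lower bound consider on $X\times\{0,1\}$ the regular Dirichlet form
\[ \widehat\calE(u_0,u_1)=\calE(u_0)+\lambda\|u_0-u_1\|^2,\qquad(u_0,u_1)\in\calD\oplus L^2 , \]
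and the sets $\widehat A=A\times\{1\}$ and $\widehat B=B\times\{1\}$. The twisted energy of $(f_0,f_1)$ is
\[ \Lambda_{f_0}(u_0)+2\lambda\int u_0u_1\big(\cosh(f_0-f_1)-1\big)\rmd m . \]
Suppose it is bounded by $\lambda$. Taking $u_1=0$ gives $\Lambda_{f_0}\le\lambda$, and taking $u_1=u_0$ gives $\cosh(f_0-f_1)\le2$. Since $2\arcosh2<\log14$, we obtain
\begin{equation}\label{e:hat}
 \widehat d_\lambda(\widehat A,\widehat B)\le d_\lambda(A,B)+\log14 .
\end{equation}

Let $\widehat H\ge0$ be a Schr\"odinger operator for $\widehat\calE$. Then
\[ \widehat H+\lambda=\begin{pmatrix}L+V_0&-\lambda\\-\lambda&W\end{pmatrix} \]
with bounded functions $V_0$ and $W\ge\lambda$. Testing with $(u,\lambda u/W)$ shows that $H=L+V_0-\lambda^2/W-\lambda$ lies in $\calH$. The lower right entry of $(\widehat H+\lambda)^{-1}$ is
\[ W^{-1}+\lambda^2W^{-1}(H+\lambda)^{-1}W^{-1}\ \ge\ W^{-1}\ \geq\ \lambda W^{-2}. \]
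As $A$ and $B$ are disjoint, it follows that $\kappa_{\widehat H+\lambda}(\widehat A,\widehat B)\le\lambda\|\One_A(H+\lambda)^{-1}\One_B\|$. Now apply Theorem \ref{t:CT} to $\widehat\calE$ and use \eqref{e:hat}.
\end{proof}

\section{An exact Davies--Gaffney formula}\label{s:DG}

This section deals with the heat equation. We let both the potential and the weight depend on time, and the estimate again becomes an identity.

\begin{definition}
A \emph{phase} on $[0,t]$ is a continuously differentiable map $s\mapsto f_s\in L^\infty$ with $f_s\in\calF$ and $\Lambda_{f_s}\le-\dot f_s$ for all $s$. We put
\[ I_t(A,B)=\sup\Big\{\essinf_Bf_t-\esssup_Af_0\ :\ f\text{ is a phase on }[0,t]\Big\}. \]
\end{definition}

Phases are non-increasing in $s$, so $I_t$ is non-increasing in $t$. If $\Lambda_f\le\lambda$, then $f-\lambda s$ is a phase. Hence
\begin{equation}\label{e:legendre}
 I_t(A,B)\ge\sup_{\lambda>0}\big(d_\lambda(A,B)-\lambda t\big)\geq0 .
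\end{equation}

\begin{theorem}\label{t:DG}
For every regular Dirichlet form and every $t>0$,
\[ \sup\big\|\One_B\,e^{-t_nH_n}\cdots e^{-t_1H_1}\One_A\big\|=e^{-I_t(A,B)} , \]
where the supremum is over all $n$, all $H_j\in\calH$ and all $t_j>0$ with $\sum t_j=t$.
\end{theorem}

The natural phase is half the logarithm of the quotient of a backward and a forward solution. It is unbounded, and in the non-local case truncation destroys the inequality $\Lambda_f\le-\dot f$. The next lemma replaces truncation by an arctangent.

\begin{lemma}\label{l:picone}
Let $H=L+V\in\calH$, let $g,\check g\in\calD$ be non-negative, and let $\eta>0$ and $0<\gamma<1$. Put $p=g+\eta$, $q=\check g+\eta$ and
\[ f=\tfrac12\log\frac qp,\quad\varphi=\arctan(\gamma f),\quad F=\frac\varphi\gamma,\quad
 \alpha=\frac{\cos^2\varphi}{2p},\quad\beta=\frac{\cos^2\varphi}{2q}. \]
Then $F\in\calD\cap L^\infty$, and for $u\in\calC_+$
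\[ (1-\gamma^2)\Lambda_F(u)+h(g,u^2\alpha)+h(\check g,u^2\beta)\le h(u)+\|V\|_\infty\int\eta(\alpha+\beta)u^2\rmd m . \]
\end{lemma}
\begin{proof}
The functions $F$, $\sin\varphi$, $\alpha$ and $\beta$ are bounded Lipschitz functions of $(g,\check g)\in[0,\infty)^2$, and $F$ vanishes at the origin. So $F$, $u\sin\varphi$, $u^2\alpha$ and $u^2\beta$ lie in $\calD$. With $w=\sqrt{pq}$ we have
\[ \alpha(x)p(y)+\beta(x)q(y)=\cos^2\varphi(x)\,\frac{w(y)}{w(x)}\cosh\nabla f . \]
The formula for $h^\tau(1,v)$ makes sense for $0\le v\in L^1$, and $h^\tau(1,v)\ge-\|V\|_\infty\int v\rmd m$. Symmetrizing as in the proof of Theorem \ref{t:agmon}, we get
\[ h^\tau(p,u^2\alpha)+h^\tau(q,u^2\beta)+h^\tau(u\sin\varphi)\le h^\tau(u)-\frac1\tau\int u(x)u(y)K\rmd\sigma_\tau , \]
where
\[ K=\cos\varphi(x)\cos\varphi(y)\cosh\nabla f+\sin\varphi(x)\sin\varphi(y)-1 . \]
We show that $K\ge(1-\gamma^2)(\cosh\nabla F-1)$. The lemma then follows by letting $\tau\to0$, since $h(u\sin\varphi)\ge0$.

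Let $z=|\nabla\varphi|\in[0,\pi)$ and $c=\cos\varphi(x)\cos\varphi(y)$, so that $0<c\le\cos^2(z/2)$. Put
\[ Y=|\nabla f|=\frac{\sin z}{\gamma c},\qquad Z=|\nabla F|=\frac z\gamma . \]
Then $\gamma^2cY^2\ge4\sin^2(z/2)=2(1-\cos z)$ and $\gamma Y\ge2\tan(z/2)\ge z$. As $\sin\xi\tan\xi\ge\xi^2$ on $[0,\pi/2)$, we get $cY^4\ge Z^4$, and so $cY^{2j}\ge Z^{2j}$ for all $j\ge2$. Therefore
\[ K=\cos z-1+c(\cosh Y-1)\ge(1-\gamma^2)\frac{1-\cos z}{\gamma^2}+\sum_{j\ge2}\frac{Z^{2j}}{(2j)!}. \]
It remains to insert $(1-\cos z)/\gamma^2\ge Z^2/2-\gamma^2Z^4/24$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:DG}]
Let $\Theta$ be the supremum. Each product $U=e^{-t_nH_n}\cdots e^{-t_1H_1}$ is the propagator of $\dot g=-H(s)g$ for a step function $H(\cdot):[0,t]\to\calH$. A solution is continuous in $L^2$ and lies in $L^2([0,t];\calD)$. Except at finitely many times it lies in the domain of $L$ and is continuously differentiable in $L^2$.

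``$\le$'': Let $f$ be a phase, $g$ a solution and $v_s=e^{f_s}g_s$. By Corollary \ref{c:mult},
\[ \frac12\frac{\mathrm d}{\mathrm ds}\|v\|^2=\int\dot fv^2\rmd m-h_s(e^{-f}v,e^fv)\le-h_s(v)\le0 . \]
Thus $\|e^{f_t}Ue^{-f_0}\|\le1$, which gives $\Theta\le e^{-I_t(A,B)}$.

``$\ge$'': Let $r>0$ with $\Theta<e^{-r}$. We have to show $I_t(A,B)\ge r$. Fix $0<\gamma<1$, $0<\delta<t$ and $0\le\omega\in C_c^\infty(0,\delta)$ with integral $1$. Put $M=\pi/(2\gamma)$, $r_\gamma=\arctan(\gamma r)/\gamma$ and
\[ a=M\One_{X\setminus A},\qquad b=r_\gamma\One_B-M\One_{X\setminus B}. \]
Let $S$ be the convex set of all $F\in L^2([0,t];\calD)$ with $|F|\le M$. For bounded $F$ and $0\le\zeta\le t-\delta$ write $\overline F_\zeta=\int\omega(s-\zeta)F_s\rmd s$. We consider the following convex functions on $S$, for $u\in\calU$ and rational $\zeta$. To each of them we attach a smooth weight $w\ge0$ on $[0,t]$:
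\begin{align*}
 &(1-\gamma^2)\Lambda_{\overline F_\zeta}(u)+\int u^2\,\partial_\zeta\overline F_\zeta\rmd m, & w(s)&=\omega(s-\zeta),\\
 &\int u^2(\overline F_0-a)\rmd m, & w(s)&=\int_s^\infty\omega,\\
 &\int u^2(b-\overline F_{t-\delta})\rmd m, & w(s)&=\int_{-\infty}^{s-t+\delta}\omega .
\end{align*}

\smallskip
\textit{Claim.} These functions satisfy the assumption of Lemma \ref{l:fan}.

Proof of the claim. Take finitely many of them, $\Phi_i$, with test functions $u_i$, weights $w_i$ and coefficients $c_i\ge0$. Put $v_s=(\sum c_iw_i(s)u_i^2)^{1/2}\in\calC_+$. The map $f\mapsto\Lambda_f(u_i)$ is convex and, by \eqref{e:cont} below, continuous on $\{f\in\calD:|f|\le M\}$. So Jensen's inequality and Lemma \ref{l:basic}(c) give, for $F\in S$,
\begin{equation}\label{e:sum}
 \sum c_i\Phi_i(F)\le\int_0^t\Big((1-\gamma^2)\Lambda_{F_s}(v_s)-\int F_s\,\partial_s(v_s^2)\rmd m\Big)\rmd s+\int(v_t^2b-v_0^2a)\rmd m .
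\end{equation}

We first choose the potentials. Let $\varepsilon>0$. For each $s_0\in[0,t]$ Lemma \ref{l:DV} gives $H\in\calH$ with $h(v_{s_0})<\varepsilon$. If $0<\theta<1$, then $w_i(s)\ge\theta w_i(s_0)$ for $s$ near $s_0$, and \eqref{e:sub} yields
\[ h(v_s)\le\theta h(v_{s_0})+\sum c_i\big(w_i(s)-\theta w_i(s_0)\big)h(u_i). \]
Taking $\theta$ close to $1$, we see that $h(v_s)<\varepsilon$ near $s_0$. By compactness there is a step function $H(\cdot)$ with $h_s(v_s)<\varepsilon$ for all $s$. Let $U$ be its propagator.

Next we choose $F$. Fix a strictly positive $\phi\in L^2$. Since $e^r\|\One_BU\One_A\|<1$, the system
\[ g_0=\phi+\One_AU^*\check g_t,\qquad\check g_t=\phi+e^{2r}\One_BUg_0 \]
is solved by a Neumann series with non-negative terms. Let $g_s$ and $\check g_s$ solve $\partial_sg=-H(s)g$ and $\partial_s\check g=H(s)\check g$ with these initial and final values. Then $g_t=Ug_0$ and $\check g_0=U^*\check g_t$, so
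\begin{equation}\label{e:bc}
 \check g_0\le g_0\ \text{ on }A,\qquad\check g_t\ge e^{2r}g_t\ \text{ on }B .
\end{equation}
Both solutions are strictly positive. Indeed, if $\psi>0$ and $e^{-sH}\psi$ vanishes on a set $N$ of finite measure, then $(\psi,e^{-sH}\One_N)=0$. Thus $e^{-sH}\One_N=0$ and $m(N)=0$.

Define $F_s$ from $g_s$, $\check g_s$ and $\eta>0$ as in Lemma \ref{l:picone}. Then $F\in S$ by \eqref{e:lip}. The chain rule gives $\partial_sF=\alpha H(s)g+\beta H(s)\check g$ except at finitely many times. Hence Lemma \ref{l:picone} says that
\[ (1-\gamma^2)\Lambda_{F_s}(v_s)+\int v_s^2\,\partial_sF_s\rmd m\le\varepsilon+C\int\Big(\frac\eta{g_s+\eta}+\frac\eta{\check g_s+\eta}\Big)v_s^2\rmd m , \]
with $C$ independent of $\eta$ and $s$. We integrate by parts in $s$ and insert the result into \eqref{e:sum}. By dominated convergence,
\[ \sum c_i\Phi_i(F)\le\int v_0^2(F_0-a)\rmd m+\int v_t^2(b-F_t)\rmd m+\varepsilon t+o(1)\qquad(\eta\to0). \]
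By \eqref{e:bc} we have $F_0\le a$ and $\lim_{\eta\to0}F_t\ge b$. So the infimum of $\sum c_i\Phi_i$ is at most $\varepsilon t$, and the claim is proved.

\smallskip
Let $F^n\in S$ be the sequence given by Lemma \ref{l:fan}. We may assume that it converges weak$^*$ in $L^\infty([0,t]\times X)$ to some $F$. Then $\overline{F^n}_\zeta$ and $\partial_\zeta\overline{F^n}_\zeta$ converge weak$^*$ for each $\zeta$, and $\zeta\mapsto\overline F_\zeta$ is smooth with values in $L^\infty$. We obtain $\overline F_0\le a$ and $\overline F_{t-\delta}\ge b$. Proposition \ref{p:lsc} gives
\[ \overline F_\zeta\in\calF,\qquad(1-\gamma^2)\Lambda_{\overline F_\zeta}\le-\partial_\zeta\overline F_\zeta \]
for rational $\zeta$, and a second application extends this to all $\zeta$.

Finally, let $\theta=(1-\gamma^2)(t-\delta)/t$. By Lemma \ref{l:basic}(b), $f_s=\theta\,\overline F_{s(t-\delta)/t}$ is a phase on $[0,t]$. It shows that $I_t(A,B)\ge\theta r_\gamma$. Now let $\gamma,\delta\to0$.
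\end{proof}

Time-independent potentials achieve the same decay up to constants in the exponent.

\begin{corollary}\label{c:static}
For every $t>0$,
\[ 28^{-2}e^{-2I_{t/2}(A,B)}\le\sup_{H\in\calH}\ \sup_{0<s\le t}\|\One_Be^{-sH}\One_A\|\le e^{-I_t(A,B)} . \]
\end{corollary}
\begin{proof}
The upper bound follows from Theorem \ref{t:DG}, as $I_s\ge I_t$. Let $\Theta'$ be the middle term and assume that $I=I_{t/2}(A,B)$ is finite. Choose $\lambda$ with $\lambda t/2=I+\log28$. Then $d_\lambda(A,B)\le2I+\log28$ by \eqref{e:legendre}. Writing the resolvent as a Laplace transform and using Theorem \ref{t:norm}, we find
\[ 2\cdot28^{-2}e^{-2I}\le\Theta'+e^{-\lambda t}=\Theta'+28^{-2}e^{-2I}. \qedhere \]
\end{proof}

\section{The local case}\label{s:local}

For local forms all our quantities reduce to the usual intrinsic distance between sets,
\[ d(A,B)=\sup\Big\{\essinf_Bf-\esssup_Af\ :\ f\in\calF,\ \mu^{(c)}(f)\le m\Big\}. \]
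For open subsets of a Riemannian manifold this is their Riemannian distance.

\begin{theorem}\label{t:local}
Let $\calE$ be local and write $d=d(A,B)$. Then $d_\lambda(A,B)=\sqrt\lambda\,d$ and $I_t(A,B)=d^2/4t$. Consequently, for all $\lambda,t>0$,
\[ \sup_{H\in\calH}\kappa_{H+\lambda}(A,B)=\frac1{\cosh(\sqrt\lambda\,d)},\qquad
 \sup\big\|\One_Be^{-t_nH_n}\cdots e^{-t_1H_1}\One_A\big\|=e^{-d^2/4t}. \]
\end{theorem}
\begin{proof}
Here $\Lambda_f\le W$ means $\mu^{(c)}(f)\le Wm$. This gives the formula for $d_\lambda$ and, by \eqref{e:legendre}, the inequality $I_t\ge d^2/4t$.

Conversely, let $f$ be a phase with $f_0\le0$ on $A$ and $f_t\ge r>0$ on $B$. By monotonicity, every $f_s$ satisfies both bounds. Let $v>0$ with $v^2t<r$. Choose a smooth non-decreasing $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[r-v^2t,\infty)$. Then $\psi_s=\chi(f_s-v^2s)$ vanishes on $A$ and equals $1$ on $B$. Since $-4v^2\dot f\le(v^2-\dot f)^2$, the chain rule gives
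\[ \mu^{(c)}(\psi_s)\le(\dot\psi_s/2v)^2\,m . \]
Moreover, $\int_0^t|\dot\psi_s|\rmd s=\psi_0-\psi_t\le1$, and the Riemann sums of this integral converge in $L^\infty$. The square root of the density of $\mu^{(c)}$ obeys the triangle inequality. So $g_n=\frac tn\sum_{j=1}^n\psi_{jt/n}$ satisfies $\mu^{(c)}(g_n)\le(1/(2v)+o(1))^2m$. As $g_n=0$ on $A$ and $g_n=t$ on $B$, we get $d\ge2vt$. Letting $v^2t\to r$ yields $r\le d^2/4t$.
\end{proof}

\section{Applications and examples}\label{s:ex}

We end with three situations in which the canonical distance can be computed or compared with intrinsic metrics.

\subsection{Fractals}

For a local form, Theorem \ref{t:local} shows that decay which is uniform in the potential is possible only if there are non-constant functions with $\mu^{(c)}(f)\le m$. Consider the standard form on the Sierpinski gasket with its self-similar measure. All energy measures are singular to $m$ \cite{Ku}, so such functions do not exist and $d(A,B)=0$. Both suprema in Theorem \ref{t:local} are therefore equal to $1$, for all sets $A$ and $B$, however large $\lambda$ and however small $t$ may be.

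\subsection{Trees}

Let $X$ be the tree in which each vertex has $N+1\ge3$ neighbors, with counting measure and $\calE(u)=\frac12\sum_{x\sim y}(\nabla u)^2$. The adjacency operator has norm $2\sqrt N$. Hence $\Lambda_f\le2\sqrt N(\cosh a-1)$ whenever $|\nabla f|\le a$ on all edges. For sets at combinatorial distance $n$ this gives
\[ d_\lambda(A,B)\ge n\arcosh\Big(1+\frac\lambda{2\sqrt N}\Big). \]
For fixed $\lambda$ and large $N$ the right side is of order $nN^{-1/4}$.

On the other hand, an intrinsic metric satisfies $\sum_{y\sim x}\varrho(x,y)^2\le2$, see \cite{FLW}. So one can always move away from a root along an edge of length at most $\sqrt{2/N}$. The $\varrho$-distance from the root to the sphere of radius $n$ is thus at most $n\sqrt{2/N}$, whichever intrinsic metric is chosen.

\subsection{$\alpha$-stable processes}

Let $X=\RR^n$ and $0<\alpha<2$, and let $\calE$ be the pure jump form with $J=|x-y|^{-n-\alpha}\rmd x\rmd y$. Then $L$ is a multiple of $(-\Delta)^{\alpha/2}$. Let $A$ and $B$ be the unit balls around points $a$ and $b$ with $|a-b|\ge3$.

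\begin{theorem}
For fixed $\lambda>0$ we have $d_\lambda(A,B)=(n+\alpha)\log|a-b|+O(1)$. Hence there is $C=C(n,\alpha,\lambda)$ with
\[ C^{-1}|a-b|^{-n-\alpha}\le\sup_{H\in\calH}\|\One_A(H+\lambda)^{-1}\One_B\|\le C|a-b|^{-n-\alpha}. \]
\end{theorem}
\begin{proof}
Here $\Lambda_f\le\lambda$ means that the kernel $2(\cosh\nabla f-1)|x-y|^{-n-\alpha}$ has norm at most $\lambda$ in $L^2$. For $f\in S_r$, testing with $\One_{A\cup B}$ gives $\cosh r\le C|a-b|^{n+\alpha}$. This is the upper bound on $d_\lambda$.

For the lower bound put $\langle x\rangle=1+|x|$, $\beta=(n+\alpha)/2$ and, for $R\ge1$,
\[ f(x)=\beta\log\frac{\langle(x-a)/R\rangle}{\langle(x-b)/R\rangle}. \]
This function is bounded and Lipschitz, and $\inf_Bf-\sup_Af\ge2\beta\log(|a-b|/2R)$. It suffices to show $\Lambda_f\le CR^{-\alpha}$ with $C=C(n,\alpha)$, since we can then fix $R$ in terms of $\lambda$. By scaling we may take $R=1$, with $a$ and $b$ arbitrary.

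For $|x-y|\le1$ the kernel is at most $C|x-y|^{2-n-\alpha}$, which is integrable there. For $|x-y|>1$ we use
\[ e^{f(x)-f(y)}\le C\Big(1+\frac{\langle x-y\rangle^\beta}{\langle y-a\rangle^\beta}\Big)\Big(1+\frac{\langle x-y\rangle^\beta}{\langle x-b\rangle^\beta}\Big). \]
After multiplication by $\langle x-y\rangle^{-2\beta}$ the right side is a sum of four kernels. One is an integrable convolution kernel. The other three have Hilbert--Schmidt norm $C\|\langle\cdot\rangle^{-\beta}\|^2$, which is finite as $2\beta>n$. The term $e^{f(y)-f(x)}$ gives the adjoint kernels. This proves the formula for $d_\lambda$, and the last statement follows from Theorem \ref{t:norm}.
\end{proof}

The use of the operator norm in the definition of $d_\lambda$ matters here. Suppose instead that $\int(\cosh\nabla f-1)|x-y|^{-n-\alpha}\rmd y\le\lambda$ for almost every $x$. Jensen's inequality on the ball of radius $2|a-b|$ around $a$ then shows that $f$ oscillates there by at most $2\alpha\log|a-b|+O(1)$. For $\alpha<n$ this falls short of the true exponent $n+\alpha$.

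\appendix
\section{Proof of Proposition \ref{p:lsc}}

On bounded intervals we have $|\cosh\xi-\cosh\xi'|\le C|\xi-\xi'|(|\xi|+|\xi'|)$. Together with the Cauchy--Schwarz inequality for $J$ and $\mu^{(c)}$ this gives, for $f,g\in\calD\cap L^\infty$ and $u\in\calC$,
\begin{equation}\label{e:cont}
 |\Lambda_f(u)-\Lambda_g(u)|\le C\,\calE(f-g)^{1/2}\big(\calE(f)^{1/2}+\calE(g)^{1/2}\big),
\end{equation}
where $C$ depends only on bounds for $|u|$, $|f|$ and $|g|$.

\begin{proof}[Proof of Proposition \ref{p:lsc}]
The $f_n$ are uniformly bounded. Let $\phi\in\calU$. By Lemma \ref{l:basic}(d), the sequence $\phi f_n$ is bounded in $\calD$. It converges weakly in $L^2$ to $\phi f$. Hence $\phi f\in\calD$, and the convergence is weak in $\calD$. As $\phi$ can be chosen equal to $1$ on any compact set, $f\in\calF$.

Now let $u\in\calC_+$ and take $\phi=1$ near $\supp u$. By Mazur's lemma there are convex combinations $g_n$ of $\{f_j:j\ge n\}$ with $\phi g_n\to\phi f$ in $\calD$. From \eqref{e:cont} and convexity we conclude that
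\[ \Lambda_f(u)=\Lambda_{\phi f}(u)=\lim_n\Lambda_{\phi g_n}(u)=\lim_n\Lambda_{g_n}(u)\le\limsup_n\Lambda_{f_n}(u). \qedhere \]
\end{proof}

\end{document}
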